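\documentclass[leqno,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BF}{\mathbb F}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CI}{\mathcal I}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CX}{\mathcal X}

\begin{document}
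\title{$p^m$-kernels in an isogeny class:\\ higher level, reductive groups and finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ziegler determined the $p$-kernels in an isogeny class of $p$-divisible groups over an algebraically closed field. We extend his criterion to $p^m$-kernels for every $m$ and to every unramified reductive group, and we determine the geometric $p$-kernels in every isogeny class over every finite field. We also show that from $m=2$ on the problem encodes arbitrary polynomial equations: up to perfection and an affine space factor, every affine variety is the space of supersingular lifts of some $p^2$-kernel.
\end{abstract}

\section{Introduction}

This article is about the constraints which the isogeny class of a $p$-divisible group $\mathscr G$ imposes on the finite group scheme $\mathscr G[p^m]$. For $m=1$ and an algebraically closed base field they were found by Ziegler \cite[Theorem 5.4]{Zie}: a $p$-kernel occurs with a given Newton polygon exactly when it carries a compatible filtration, and this can be tested on finitely many products of Iwahori double cosets of $\GL_h$. He expected an analogue for other reductive groups. We remove in turn the restrictions on the level, on the group and on the field. The answer stays combinatorial when the group is changed or the field is made finite, but not when the level is raised.

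For $m=1$ over an algebraically closed field, the question is that of the non-emptiness of certain affine Deligne-Lusztig varieties, and much is known. There are criteria for general groups due to G\"ortz, Haines, Kottwitz and Reuman \cite{GHKR}, with a quantifier over the affine Weyl group, and to He \cite{He}, in terms of class polynomials. G\"ortz, He and Nie \cite{GHN} gave an explicit answer in the basic case (see also \cite{Mul} for the Siegel case). Viehmann \cite{Vie2} showed that among the Newton polygons belonging to a $p$-kernel there is a unique minimal one. For $m\geq2$, the closest work is that of Lau, Nicole and Vasiu \cite{LNV}, who bound the level at which $\mathscr G[p^m]$ determines the isogeny class. Over finite fields, Rybakov \cite{Ryb} studied $\ell$-kernels for $\ell\neq p$, and \cite{BKM} gives algorithms listing the members of an isogeny class with commutative endomorphism algebra.

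\medskip
Let $k$ be a perfect field of characteristic $p$, and let $\CO$ be $W(k)$ or $k[[t]]$, with uniformizer $\epsilon$ and Frobenius $\sigma$. We replace $p$-divisible groups by Dieudonn\'e modules $M_g=(\CO^h,g\sigma)$, and their $p^m$-kernels by $m$-truncated Dieudonn\'e modules such as $M_g/\epsilon^mM_g$. Let $K=\GL_h(\CO)$ and let $K_m$ be its $m$-th congruence subgroup. The lifts of $M_g/\epsilon^mM_g$ are the modules $M_{\kappa g}$ with $\kappa\in K_m$.

Definition \ref{CompDef} extends compatible filtrations to all levels. Construction \ref{QCons} attaches to a Newton polygon finitely many pairs $(Q_\lambda,z_\lambda)$, each consisting of an explicit subgroup of $K$ and a monomial matrix. These pairs do not depend on $m$.

\begin{theorem}[cf. Theorems \ref{FilThm} and \ref{GroupThm}]\label{IntroA}
Let $m\geq1$, let $Z$ be an $m$-truncated Dieudonn\'e module and let $\CP$ be a Newton polygon. The following are equivalent:
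\begin{enumerate}[(i)]
\item $Z$ has a lift with Newton polygon $\CP$.
\item $Z$ carries a compatible filtration with Newton polygon $\CP$.
\end{enumerate}
If $k$ is algebraically closed and $Z=M_g/\epsilon^mM_g$, they are also equivalent to:
\begin{enumerate}
\item[(iii)] The element $g$ is $K$-$\sigma$-conjugate to an element of one of the sets $K_mQ_\lambda z_\lambda$.
\end{enumerate}
\end{theorem}

We prove the equivalence of (i) and (iii) for every unramified reductive group and every minuscule cocharacter. For $m=1$ this gives the double coset criterion expected in \cite{Zie}.

Over a finite field an isogeny class is an isocrystal $N$, which contains more information than its Newton polygon. A \emph{cycle type} is a finite multiset of pairs $(h_i,\nu_i)$, consisting of a length and a slope. To a $1$-truncated Dieudonn\'e module $Z$ over $\bar k$ we attach a finite set $\CQ(Z)$ of cycle types, by a procedure in the affine symmetric group which involves neither $p$ nor $k$. On the other hand, $N$ decomposes into isoclinic blocks $N_\beta$, each with a positive integer $\delta_\beta$ read off from the characteristic polynomial of Frobenius.

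\begin{theorem}[cf. Theorem \ref{FiniteThm}]\label{IntroB}
Let $k$ be finite, and let $N$ and $Z$ have the same rank. The following are equivalent:
\begin{enumerate}[(i)]
\item $N$ contains a Dieudonn\'e lattice $M$ with $(M/\epsilon M)\otimes\bar k\cong Z$.
\item For some cycle type in $\CQ(Z)$ one can write $h_i=\sum_\beta h_{i\beta}$, the sum running over the blocks of slope $\nu_i$, such that for each $\beta$ the $h_{i\beta}$ are non-negative multiples of $\delta_\beta$ and the sum of any $j$ of them is at most the largest dimension of a subisocrystal of $N_\beta$ with $j$ generators.
\end{enumerate}
\end{theorem}

For abelian varieties these dimensions have a closed formula (Remark \ref{WeilRem}), so the theorem lists the unpolarized Ekedahl-Oort types in an isogeny class in terms of its Weil polynomial. We do not classify the $k$-forms of $Z$ which occur.

One would like an equally combinatorial answer at every level. Condition (iii) of Theorem \ref{IntroA} asks for a solution of one of finitely many systems of polynomial equations. Our last result shows that for $m\geq2$ every system occurs, already for a straight Newton polygon.

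\begin{theorem}[cf. Theorem \ref{UnivThm}]\label{IntroC}
Let $m\geq2$ and let $0<\nu<1$ be rational.
\begin{enumerate}[(i)]
\item For every affine $k$-scheme $Y$ of finite type there is a Dieudonn\'e module $M_g$ such that the locus of $\kappa\in K_m$ for which $M_{\kappa g}$ is isoclinic of slope $\nu$ is, up to perfection, the product of $Y$ with an affine space. The rank of $M_g$ is polynomial in the size of the equations of $Y$.
\item The set of Newton polygons of the lifts of an $m$-truncated Dieudonn\'e module can have arbitrarily many minimal elements.
\end{enumerate}
\end{theorem}

Part (i) is an instance of Murphy's law in the spirit of \cite{Vak}. It implies that recognizing the $p^2$-kernels of supersingular abelian varieties is NP-hard. Part (ii) shows that Viehmann's uniqueness theorem fails at every level above one.

\medskip
The proofs run as follows. Theorem \ref{IntroA} builds on Ziegler's filtrations and on the semimodule decompositions of \cite{dJO,CV,Nie}. We lift a filtered module by lifting two bases at once, which makes a classification of the graded objects unnecessary.

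For Theorem \ref{IntroB} we use the reduction method of Deligne and Lusztig \cite{DL}, as developed by He \cite{He} and applied by him to ordinary conjugacy classes in \cite{He2}. It works over any field and leads to elements of minimal length. For those, the question is whether a certain module has a filtration with cyclic quotients of given sizes, and this is decided by a dominance condition.

For Theorem \ref{IntroC} we perturb an isoclinic module by a matrix of rank one. The result is isoclinic exactly when one rational function in a twisted variable vanishes. Changing the lift acts on this function as static output feedback acts on a transfer function in control theory, where related problems are known to be NP-hard \cite{Fu}. We design the module so that the vanishing reproduces the given equations.

\section{Preliminaries}

\subsection{Setup}
We use the following notation.
\begin{itemize}
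\item $k$ is a perfect field of characteristic $p$. It is algebraically closed in Section \ref{GroupSec} and finite in Section \ref{FiniteSec}.
\item $(\CO,\epsilon)$ is $(W(k),p)$ or $(k[[t]],t)$, with fraction field $L$ and valuation $v$. The Frobenius $\sigma$ fixes $\epsilon$, and its fixed rings are $\CO_0\subset L_0$. The multiplicative lift of $c\in k$ is $[c]$.
\item An isocrystal is a finite-dimensional $L$-vector space with a $\sigma$-linear bijection $F$. It is the direct sum of its isoclinic parts. Its smallest slope is $\lim v(F^j)/j$, where $v(F^j)$ is the least valuation of a matrix entry of $F^j$ in a fixed basis.
\item Slopes are written $\nu=n/q$ in lowest terms. Newton polygons are convex, and $\CP\preceq\CP'$ means that $\CP$ lies on or above $\CP'$ with the same endpoints.
\item A Dieudonn\'e module is a finite free $\CO$-module with a $\sigma$-linear map $F$ and a $\sigma^{-1}$-linear map $V$ such that $FV=VF=\epsilon$.
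\item An $m$-truncated Dieudonn\'e module is a finite free $\CO/\epsilon^m$-module $Z$ with such maps, for which $\ker F=\im V$ and $\ker V=\im F$ on $Z/\epsilon Z$. A lift of $Z$ is a Dieudonn\'e module $M$ with $M/\epsilon^mM\cong Z$.
\item $K=\GL_h(\CO)$, $K_m$ is the kernel of reduction modulo $\epsilon^m$, and $\CI\subset K$ is the group of matrices which are upper triangular modulo $\epsilon$.
\item If $g$ and $\epsilon g^{-1}$ are integral matrices, $M_g$ is the Dieudonn\'e module $(\CO^h,g\sigma)$.
\end{itemize}

\subsection{Lifts}
The following lemma is well known (cf. \cite{Vas}).

\begin{lemma}\label{LiftLemma}
Up to isomorphism, the lifts of $M_g/\epsilon^mM_g$ are the $M_{\kappa g}$ with $\kappa\in K_m$.
\end{lemma}
\begin{proof}
The lifts are the $M_{g'}$ with $g'\equiv g$ and $\epsilon g'^{-1}\equiv\epsilon g^{-1}$ modulo $\epsilon^m$. These congruences hold on $K_mgK_m$. Conversely, suppose that they hold. After multiplying $g$ and $g'$ on both sides by the same elements of $K$, we have $g=\diag(\epsilon,1)$ in block form. Row and column operations from $K_m$ bring $g'$ to the form $\diag(a,1)$, and then $\epsilon a^{-1}\equiv1$. So $g'\in K_mgK_m$. Finally, $\kappa g\kappa'$ is $K_m$-$\sigma$-conjugate to $\sigma^{-1}(\kappa')\kappa g$.
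\end{proof}

\subsection{Chains and weights}\label{WeightSec}
Let $N$ be isoclinic of slope $n/q$. A \emph{chain} in $N$ is a decreasing sequence of lattices $(N^j)_{j\in\BZ}$ with $FN^j=N^{j+n}$ and $\epsilon N^j=N^{j+q}$. The positive and negative powers of $\epsilon^{-n}F^q$ are bounded. Hence a finite set $\Sigma$ which generates $N$ as an isocrystal defines a chain
\begin{equation}\label{ChainEq}
N^j=\sum_{a,b\in\BZ,\ an+bq\geq j}\CO\,\epsilon^bF^a\Sigma .
\end{equation}

Suppose that the vectors of a basis are given weights $w_i\in\frac1q\BZ$. A matrix $g$ has \emph{degree $\geq c$} if $v(g_{ij})\geq c+w_j-w_i$ for all $i,j$. Its \emph{symbol} in degree $c$ is then the matrix over $k$ whose $(i,j)$ entry is the residue of $\epsilon^{-(c+w_j-w_i)}g_{ij}$ if this exponent is an integer, and zero otherwise. In a product, degrees add and symbols multiply. In particular, if $g$ is invertible of degree $\geq c$, all slopes of $g\sigma$ are at least $c$.

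\section{Compatible filtrations on $m$-truncated Dieudonn\'e modules}

\subsection{Definitions}
\begin{definition}\label{CompDef}
Let $Z$ be an $m$-truncated Dieudonn\'e module.
\begin{enumerate}[(i)]
\item A \emph{compatible filtration of slope $n/q\in[0,1]$} on $Z$ is a finite decreasing filtration $(G^jZ)_{j\in\BZ}$ by submodules with $F(G^jZ)\subset G^{j+n}Z$ and $V(G^jZ)\subset G^{j+q-n}Z$, such that $\gr Z$ is an $m$-truncated Dieudonn\'e module over $k[[t]]$. Here $F$, $V$ and $t$ act on $\gr Z$ by the maps of degrees $n$, $q-n$ and $q$ induced by $F$, $V$ and $\epsilon$.
\item A \emph{compatible filtration with Newton polygon $\CP$} is a flag $0=Z_0\subset\dots\subset Z_r=Z$ of submodules stable under $F$ and $V$, such that $Z_i/Z_{i-1}$ is an $m$-truncated Dieudonn\'e module of some rank $h_i$, together with a compatible filtration of some slope $\nu_i$ on each $Z_i/Z_{i-1}$. We require that the $\nu_i$, taken $h_i$ times, make up $\CP$.
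\end{enumerate}
\end{definition}

For $m=1$ this is Ziegler's notion, except that he takes the $\nu_i$ increasing and $h_i$ equal to the denominator of $\nu_i$. Over an algebraically closed field the next construction can be made to satisfy these conditions.

\subsection{From lifts to filtrations}
\begin{construction}\label{DownCons}
Let $M$ be an isoclinic Dieudonn\'e module of slope $n/q$ and rank $h$. Choose a chain in $N=M[1/\epsilon]$, put $M^j=M\cap N^j$, and give the quotients of $M$ the image filtration.

For $r\geq1$ we have $M^j\cap\epsilon^rM=\epsilon^rM^{j-qr}$. So $t$ is injective on $\gr M$, and $\gr(M/\epsilon^rM)=\gr M/t^r\gr M$. Since the grading is bounded below, $\gr M$ is free of rank $h$ over $k[t]$. As $FV=VF=t$ is injective, we have $\ker F=\im V$ and $\ker V=\im F$ modulo $t$. Thus the filtration on $M/\epsilon^mM$ is compatible of slope $n/q$.

For general $M$, choose a flag of subisocrystals of $M[1/\epsilon]$ with isoclinic quotients, intersect it with $M$, and apply the above to the successive quotients. This gives a compatible filtration on $M/\epsilon^mM$ with the Newton polygon of $M$.
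\end{construction}

\subsection{From filtrations to lifts}
\begin{construction}\label{UpCons}
Let $Z$ carry a compatible filtration with Newton polygon $\CP$. Fix $i$, write $\nu_i=n/q$, and put $Y=Z_i/Z_{i-1}$ and $\bar Y=\gr Y/t\gr Y$.

Choose homogeneous elements $\bar f_j\in\bar Y$, for $j$ in a set $J$, such that the $\bar e_j=V\bar f_j$ form a basis of $V\bar Y$. Complete them to a basis of $\bar Y$ by homogeneous elements $\bar e_j$, $j\notin J$, and put $\bar f_j=F\bar e_j$ for these $j$. Since $\ker F=\im V$ and $\ker V=\im F$, the $\bar f_j$ form a second basis. Let $\mu_j=1$ for $j\in J$ and $\mu_j=0$ otherwise. Then
\begin{equation}\label{DegEq}
\deg\bar f_j=\deg\bar e_j+n-q\mu_j .
\end{equation}

Lift the $\bar f_j$ with $j\in J$ and the $\bar e_j$ with $j\notin J$ to the corresponding steps of the filtration of $Y$, and then to elements $f_j$ and $e_j$ of $Z_i$. Define the remaining ones by $e_j=Vf_j$ and $f_j=Fe_j$. Both families give homogeneous bases of $\gr Y$. In particular $G^cY$ is spanned by the $\epsilon^re_l$ with $r\geq0$ and $qr+\deg\bar e_l\geq c$.

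Doing this for all $i$ yields two bases of $Z$. We can write $f_j=\sum_lu_{lj}e_l$ with a block upper triangular matrix $u\in K$ whose diagonal blocks satisfy
\begin{equation}\label{UEq}
q\,v(u_{lj})+\deg\bar e_l\geq\deg\bar f_j .
\end{equation}
We put $g=u\diag(\epsilon^{\mu_j})$.
\end{construction}

\begin{theorem}\label{FilThm}
An $m$-truncated Dieudonn\'e module over a perfect field has a lift with Newton polygon $\CP$ if and only if it carries a compatible filtration with Newton polygon $\CP$.
\end{theorem}
\begin{proof}
One direction is Construction \ref{DownCons}. For the other, let $g$ be as in Construction \ref{UpCons}. The relations $Fe_j=\epsilon^{\mu_j}f_j$ and $Vf_j=\epsilon^{1-\mu_j}e_j$ hold in $Z$. They also hold in $M_g$, for the standard basis and the columns of $u$. So $M_g$ lifts $Z$.

Give $e_j$ the weight $\deg\bar e_j/q$. By \eqref{DegEq} and \eqref{UEq}, the $i$-th diagonal block of $g$ has degree $\geq\nu_i$, so its slopes are at least $\nu_i$. Their sum is $|J|$. Two homogeneous bases of $\bar Y$ have the same sum of degrees, so \eqref{DegEq} gives $|J|=\nu_ih_i$. Hence the block is isoclinic of slope $\nu_i$.
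\end{proof}

\section{Truncations in a $\sigma$-conjugacy class of a reductive group}\label{GroupSec}

In this section $k$ is algebraically closed. Let $G$ be a reductive group scheme over $\CO_0$, with a maximal torus and a Borel subgroup $T\subset B$ and Weyl group $W$. Here $K$ denotes $G(\CO)$, $K_m$ its congruence subgroup, and $\CI$ the preimage of $B(k)$. Elements of $W$ are lifted to $K$. We fix a dominant minuscule $\mu\in X_*(T)$ and a $\sigma$-conjugacy class $[b]\subset G(L)$.

\begin{construction}\label{QCons}
Among the standard parabolic subgroups $P=HU$ over $\CO_0$ whose Levi subgroup $H(L)$ meets $[b]$, choose a minimal one. By Kottwitz's classification \cite{Kot}, the elements of $H(L)\cap[b]$ are basic in $H$. So this set contains a representative $x$ of an element of length zero in the extended affine Weyl group of $H$. It normalizes $T$ and $\CI_H=\CI\cap H(L)$. Put $\CJ=\CI_HU(L)$, and for $\lambda\in X_*(T)$ put
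\[
z_\lambda=\epsilon^{-\lambda}x\epsilon^{\sigma(\lambda)},\qquad \CJ_\lambda=\epsilon^{-\lambda}\CJ\epsilon^\lambda,\qquad Q_\lambda=\CJ_\lambda\cap K .
\]
The image of $Q_\lambda$ in $G(k)$ is a Borel subgroup containing $T(k)$. Its roots are those of $U$, the roots $\alpha$ of $H$ with $\langle\alpha,\lambda\rangle>0$, and the positive roots of $H$ with $\langle\alpha,\lambda\rangle=0$. Let $\eta_\lambda\in W$ be the element with $K_1Q_\lambda=\eta_\lambda\CI\eta_\lambda^{-1}$. Finally, let $X_*(T)^b$ be the set of $\lambda$ for which the class of $z_\lambda$ in the extended affine Weyl group lies in $W\epsilon^\mu W$.
\end{construction}

\begin{lemma}
Only finitely many pairs $(Q_\lambda,z_\lambda)$ arise from $\lambda\in X_*(T)^b$.
\end{lemma}
\begin{proof}
Let $\epsilon^\xi\bar x$ be the class of $x$, with $\bar x$ in the Weyl group $W_H$ of $H$. Then $\lambda\in X_*(T)^b$ means $\xi+(\bar x\sigma-1)\lambda\in W\mu$. So $X_*(T)^b$ is a finite union of cosets of $\ker(\bar x\sigma-1)$.

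Let $\zeta$ lie in this kernel, and let $y\zeta$ with $y\in W_H$ be its $H$-dominant conjugate. Since $\sigma(\zeta)\in W_H\zeta$, the cocharacter $y\zeta$ is $\sigma$-invariant. Its centralizer in $H$ is a standard Levi subgroup containing $yx\sigma(y)^{-1}$, and hence equals $H$. So $\zeta$ is central in $H$ and $\sigma$-invariant. Adding it to $\lambda$ changes neither $z_\lambda$ nor $Q_\lambda$.
\end{proof}

The next statement is a group-theoretic form of the decomposition by semimodules (cf. \cite{dJO,CV,Nie}).

\begin{proposition}\label{NormalForm}
The set $[b]\cap K\epsilon^\mu K$ consists of the $K$-$\sigma$-conjugates of the elements of the sets $Q_\lambda z_\lambda$ with $\lambda\in X_*(T)^b$.
\end{proposition}
\begin{proof}
Lang's theorem for $\CI_H$ gives $\CI_Hx\subset[b]$. Since $1-F$ is surjective on every isocrystal over $k$, d\'evissage in $U$ gives $\CJ x\subset[b]$. Hence $Q_\lambda z_\lambda\subset\epsilon^{-\lambda}\CJ x\epsilon^{\sigma(\lambda)}\subset[b]$, which proves one inclusion.

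The Iwasawa decomposition of $G(L)$ and the decomposition $H(L)=\coprod\CI_H\epsilon^\xi H(\CO)$ give
\begin{equation}\label{Iwasawa}
G(L)=\coprod_{\xi\in X_*(T)}\CJ\epsilon^\xi K,
\end{equation}
and the same holds with $\CJ_\lambda$ in place of $\CJ$. Let $c^{-1}x\sigma(c)$ lie in $K\epsilon^\mu K$, with $c\in\CJ\epsilon^\lambda K$. As $x$ and $\sigma$ preserve $\CJ$, this element is $K$-$\sigma$-conjugate to some $g\in\CJ_\lambda z_\lambda$.

Because $\mu$ is minuscule, $K$ acts on $K\epsilon^\mu K/K$ through $G(k)$. This set is a flag variety whose $T$-fixed points are the $\epsilon^{\mu'}K$ with $\mu'\in W\mu$. By the Bruhat decomposition, $g\in r\epsilon^{\mu'}K$ for some $r\in Q_\lambda$ and some such $\mu'$. The disjointness in \eqref{Iwasawa} for $\CJ_\lambda$ forces $z_\lambda K=\epsilon^{\mu'}K$. So $\lambda\in X_*(T)^b$, and $g=rz_\lambda r'$ with
\[
r'\in K\cap z_\lambda^{-1}\CJ_\lambda z_\lambda=K\cap\sigma(\CJ_\lambda)=\sigma(Q_\lambda).
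\]
Thus $g$ is $K$-$\sigma$-conjugate to $\sigma^{-1}(r')rz_\lambda\in Q_\lambda z_\lambda$.
\end{proof}

Let $W_\mu$ be the stabilizer of $\mu$, and let $w_0$ and $w_{0,\mu}$ be the longest elements of $W$ and $W_\mu$. For $w\in W$ such that $\sigma(w)$ is shortest in $W_\mu\sigma(w)$, put $g_w=ww_0w_{0,\mu}\epsilon^\mu$. By \cite[Theorem 1.1]{Vie1}, the $g_w$ represent the $K$-$\sigma$-conjugacy classes in $K_1\backslash K\epsilon^\mu K/K_1$, and every element of $\CI g_w\CI$ is $\CI$-$\sigma$-conjugate to an element of $K_1g_wK_1$.

\begin{theorem}\label{GroupThm}
Let $m\geq1$ and $g\in K\epsilon^\mu K$. The following are equivalent:
\begin{enumerate}[(i)]
\item $K_mgK_m$ meets $[b]$.
\item For some $\lambda\in X_*(T)^b$, the element $g$ is $K$-$\sigma$-conjugate to an element of $K_mQ_\lambda z_\lambda$.
\end{enumerate}
For $m=1$ and $g=g_w$ they are also equivalent to:
\begin{enumerate}
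\item[(iii)] There are $\lambda\in X_*(T)^b$ and $y\in W$ with $g_w\in\CI y\CI\,\eta_\lambda^{-1}z_\lambda\sigma(\eta_\lambda)\,\CI\sigma(y)^{-1}\CI$.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (i) says that $K_mg$ meets $[b]$. Since $K_m$ is normal in $K$, it is equivalent to (ii) by Proposition \ref{NormalForm}.

Let $m=1$ and $z'_\lambda=\eta_\lambda^{-1}z_\lambda\sigma(\eta_\lambda)$. Then (ii) says that $g$ is $K$-$\sigma$-conjugate to an element of some $\CI z'_\lambda\CI$. This implies (iii), because $K=\bigcup_y\CI y\CI$. If (iii) holds, then $\CI g_w\CI$ meets $y\CI z'_\lambda\CI\sigma(y)^{-1}$, so it contains an element satisfying (ii) and hence (i). By the result of \cite{Vie1} just quoted, $g_w$ satisfies (i) as well.
\end{proof}

For $G=\GL_h$, Lemma \ref{LiftLemma} now completes the proof of Theorem \ref{IntroA}. If moreover $m=1$, we recover \cite[Theorem 5.4]{Zie}, up to the ordering convention in the definition of $\eta_\lambda$.

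\section{Isogeny classes over finite fields}\label{FiniteSec}

In this section $k$ has $p^f$ elements, $N$ is an isocrystal of dimension $h$ over $k$, and $Z$ is a $1$-truncated Dieudonn\'e module of rank $h$ over $\bar k$. We say that $Z$ \emph{occurs} in $N$ if $N$ contains a Dieudonn\'e lattice $M$ with $(M/\epsilon M)\otimes\bar k\cong Z$.

Let $\tilde W$ be the group of monomial matrices whose non-zero entries are powers of $\epsilon$, with the length function $\ell$ and the simple affine reflections defined by $\CI$. We say that $N$ \emph{meets} $x\in\tilde W$ if in some basis the matrix of $F$ lies in $\CI x\CI$. The \emph{cycle type} of $x$ records, for each cycle of the underlying permutation, its length $h_i$ and the average $\nu_i$ of the exponents of $\epsilon$ along it.

\subsection{The cycle types of a $1$-truncated Dieudonn\'e module}
In a $1$-truncated Dieudonn\'e module, the subspaces obtained from the two trivial ones by repeatedly applying $F$ and $V^{-1}$ form a flag, the canonical filtration. Over $\bar k$ the module is determined by the dimensions of the members of this flag together with the action of $F$ and $V^{-1}$ on the set of members (cf. \cite{Moo}).

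\begin{construction}
Let $\CX(Z)$ be the finite set of $x\in\tilde W$ with exponents in $\{0,1\}$ such that $M_x/\epsilon M_x$ becomes isomorphic to $Z$ over $\bar k$ and its canonical filtration is refined by the standard flag. For a simple affine reflection $s$ we allow the moves
\[
x\rightsquigarrow sxs\quad\text{if }\ell(sxs)\leq\ell(x),\qquad\qquad x\rightsquigarrow sx\quad\text{if }\ell(sxs)<\ell(x).
\]
Finitely many elements can be reached from $\CX(Z)$ by sequences of moves. Let $\CQ(Z)$ be the set of cycle types of those which have minimal length in their conjugacy class.
\end{construction}

\begin{lemma}\label{CanLemma}
$Z$ occurs in $N$ if and only if $N$ meets an element of $\CX(Z)$.
\end{lemma}
\begin{proof}
Let $M=\CO^h$, and let $\Lambda,\Lambda'$ be preimages in $M$ of members of the standard flag. On $M_g/\epsilon M_g$, the operations $F$ and $V^{-1}$ are given by $\Lambda\mapsto g\Lambda+\epsilon M$ and $\Lambda\mapsto\epsilon^{-1}g\Lambda\cap M$. Whether one of these lattices equals $\Lambda'$ depends only on $\CI g\CI$. So if the standard flag refines the canonical filtration for one element of a double coset, it does so for all, and all have the same truncation over $\bar k$. It remains to note that every Dieudonn\'e module over $k$ has a basis adapted to the canonical filtration of its truncation.
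\end{proof}

\begin{lemma}[cf. \cite{DL,He}]\label{DLLemma}
If $\ell(sxs)=\ell(x)$, then $N$ meets $x$ if and only if it meets $sxs$. If $\ell(sxs)<\ell(x)$, then $N$ meets $x$ if and only if it meets $sxs$ or $sx$.
\end{lemma}
\begin{proof}
Unless $sxs=x$, we may assume $\ell(sx)<\ell(x)$, in the first case after possibly interchanging $x$ and $sxs$. Then $\CI x\CI=\CI s\CI\cdot\CI sx\CI$. Since $cc'$ is $\sigma$-conjugate to $c'\sigma(c)$, this set meets the same $\sigma$-conjugacy classes as $\CI sx\CI\cdot\CI s\CI$. Over any residue field, the latter is $\CI sxs\CI$ in the first case and $\CI sxs\CI\cup\CI sx\CI$ in the second.
\end{proof}

\subsection{Admissible cycle types}
\begin{construction}
On the part of $N$ of slope $n/q$, put $\tau=\epsilon^{-n}F^q$ and $\pi=\tau^{f/\gcd(f,q)}$. The map $\pi$ is linear and commutes with $F$, and its characteristic polynomial lies in $\CO_0[X]$. By Hensel's lemma, idempotents in $\CO_0[\pi]$ split this part into summands indexed by the irreducible factors $\chi\in\BF_p[X]$ of the reduced polynomial. These summands, for all slopes, are the \emph{blocks} $N_\beta$ of $N$. We put
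\[
\delta_\beta=\frac{q\deg\chi}{\gcd(\deg\chi,f,q)},
\]
and let $r_j(N_\beta)$ be the largest dimension of a subisocrystal of $N_\beta$ generated by $j$ elements.
\end{construction}

\begin{definition}\label{AdmDef}
A cycle type $\{(h_i,\nu_i)\}$ with $\sum h_i=h$ is \emph{admissible for $N$} if there are $h_{i\beta}\in\delta_\beta\BZ_{\geq0}$, zero unless $N_\beta$ has slope $\nu_i$, such that $\sum_\beta h_{i\beta}=h_i$ for all $i$ and
\[
\sum_{i\in A}h_{i\beta}\leq r_{|A|}(N_\beta)\qquad\text{for all $\beta$ and all sets $A$ of indices.}
\]
These conditions imply $\sum_ih_{i\beta}=\dim N_\beta$.
\end{definition}

\begin{remark}\label{WeilRem}
Suppose that $F^f$ is semisimple, as it is for abelian varieties. Let $\prod P^{m_P}$ be the factorization over $L_0$ of its characteristic polynomial on $N_\beta$. The $P$-part of $N_\beta$ is a module over the simple algebra $L[F]/(P(F^f))$, which has dimension $f\deg P$ over $L$. Hence
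\[
r_j(N_\beta)=\sum_P\min(m_P,jf)\deg P .
\]
\end{remark}

We recall the structure of finite length modules over $L[F^{\pm1}]$ and $k[\tau^{\pm1}]$. Both rings are Azumaya algebras over a Laurent polynomial ring. So the completion at a maximal ideal of the centre has a single simple module $S$, and is a ring of $e_S\times e_S$ matrices over a possibly non-commutative discrete valuation ring. A module of finite length is therefore a direct sum of uniserial modules, each with a single type $S$ of composition factor. It can be generated by $j$ elements if and only if it has at most $je_S$ summands of each type $S$.

The simple $k[\tau^{\pm1}]$-modules correspond to irreducible polynomials in $\pi$ over the field with $p^{\gcd(f,q)}$ elements, and their dimension over $k$ is the degree of the polynomial. Those belonging to the block $\beta$ thus have dimension $\delta_\beta/q$.

\begin{proposition}\label{CyclicProp}
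Let $N$ be isoclinic of slope $\nu=n/q$, and let $l_1,\dots,l_c$ be positive integers with sum $h/q$. The following are equivalent:
\begin{enumerate}[(i)]
\item For some chain in $N$, the $k[\tau^{\pm1}]$-module $\bar N=N^0/N^1$ has a filtration whose successive quotients are cyclic of dimensions $l_1,\dots,l_c$.
\item The cycle type $\{(ql_i,\nu)\}$ is admissible for $N$.
\end{enumerate}
\end{proposition}
\begin{proof}
Chains and filtrations decompose according to the blocks, and a module is cyclic if and only if its component in each block is. So we may assume that $N$ is one block, provided that we allow $l_i=0$. Write $\delta=\delta_\beta$.

$(i)\Rightarrow(ii)$: The dimensions of the simple modules give $\delta\mid ql_i$. Given $A$, lift generators of the quotients indexed by $A$ to $N^0$. They generate a subisocrystal $N'$. For the induced chain, $\bar N'$ is a submodule of $\bar N$ containing these generators. Hence $\dim N'=q\dim\bar N'\geq\sum_{i\in A}ql_i$.

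$(ii)\Rightarrow(i)$: Decompose $N$ into uniserial isocrystals. Let $N_1$ be the sum of the $e_S$ longest summands of each type $S$, let $N_2$ be the sum of the next $e_S$, and so on. Then each $N_j$ is cyclic and $r_j(N)=\dim N_1+\dots+\dim N_j$. Give $N_j$ the chain \eqref{ChainEq} defined by one generator. Then $\bar N_j$ is cyclic of length $\kappa_j=\dim N_j/\delta$. By hypothesis, the partition $\kappa$ has at most $c$ parts and dominates the integer vector $l'=(ql_i/\delta)_i$.

Write $\bar N_j=\bigoplus_aC_{ja}$, where $a$ runs through a set containing $e_S$ indices for each type $S$, and $C_{ja}$ is zero or uniserial of the type of $a$. Let $\kappa^a$ be the partition formed by the lengths of the $C_{ja}$ for fixed $a$. Then $\sum_a\kappa^a$ dominates $\kappa$ and hence $l'$. So $l'$ is a weight of the irreducible representation of $\GL_c(\mathbb C)$ of highest weight $\sum_a\kappa^a$, which lies in the tensor product of those of highest weights $\kappa^a$. Therefore $l'=\sum_al^a$, where $l^a$ is the content of a semistandard tableau of shape $\kappa^a$. In other words, $\kappa^a$ can be built from horizontal strips of sizes $l^a_1,\dots,l^a_c$.

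Let $\gamma_1\geq\gamma'_1\geq\gamma_2\geq\gamma'_2\geq\cdots$ be two partitions differing by a horizontal strip. Over a discrete valuation ring with uniformizer $\varpi$, take a module of type $\gamma$ with standard generators $x_i$. The element $\varpi^{\gamma_i-\gamma'_i}x_i+x_{i+1}$ is killed by $\varpi^{\gamma'_i}$. The quotient by all these elements is generated by $x_1$ and killed by $\varpi^{|\gamma|-|\gamma'|}$. Comparing lengths, we see that they span a submodule of type $\gamma'$ with uniserial quotient.

By Morita equivalence, $\bigoplus_jC_{ja}$ thus has a filtration with uniserial quotients of lengths $l^a_i$. The sum of these filtrations over $a$ has cyclic quotients of lengths $l'_i$, that is, of dimensions $l_i$.
\end{proof}

\subsection{Elements of minimal length}
For $x\in\tilde W$ let $\nu_x\in\mathbb Q^h$ be defined by $x^r=\epsilon^{r\nu_x}$ for sufficiently divisible $r$. One calls $x$ \emph{straight} if $\ell(x)=\sum_{i<j}|\nu_{x,i}-\nu_{x,j}|$. We use the following theorem of He and Nie (\cite{HN}, see also \cite[Theorem 2.3]{He}).

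\begin{theorem}\label{HeNie}
By moves $y\rightsquigarrow sys$, every element of $\tilde W$ can be carried to an element of minimal length in its conjugacy class which has the form $ux$. Here $u$ lies in the finite group $W_J$ generated by a set $J$ of simple affine reflections, and $x$ is straight, shortest in $W_Jx$, and satisfies $xJx^{-1}=J$.
\end{theorem}

\begin{proposition}\label{MinProp}
Let $y\in\tilde W$ have minimal length in its conjugacy class. Then $N$ meets $y$ if and only if the cycle type of $y$ is admissible for $N$.
\end{proposition}
\begin{proof}
By Lemma \ref{DLLemma} we may assume that $y=ux$ as in Theorem \ref{HeNie}. After shrinking $J$, every $x$-orbit in $J$ contains a reflection occurring in $u$. The element $u$ has minimal length in its $x$-twisted conjugacy class in $W_J$.

\emph{Reduction to one slope.} This step is a variant of the Hodge-Newton decomposition of \cite{GHKR} which avoids Lang's theorem. Let $H$ be the centralizer of $\nu_x$, and let $\CI=\CI^+\CI^-\CI_H$ be the Iwahori decomposition according to the sign of the roots on $\nu_x$. The relative index of $x\CI^+x^{-1}$ in $\CI^+$ is $|k|^{\ell(x)}$, since $x$ is straight. This is also the index of $\CI\cap x\CI x^{-1}$ in $\CI$. It follows that
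\[
x\CI^+x^{-1}\subset\CI^+,\qquad x\CI_Hx^{-1}=\CI_H,\qquad x\CI^-x^{-1}\supset\CI^- .
\]
The simple affine roots in $J$ are fixed by a power of $x$, so they belong to $H$. Hence $\CI_HW_J\CI_H$ is a parahoric subgroup of $H(L)$. It is normalized by $x$, and it normalizes $\CI^+$ and so all the groups $\CI^+_r=x^r\CI^+x^{-r}$. These shrink to $1$ as $r\to\infty$.

Every element of $\CI y\CI$ is $\sigma$-conjugate to one of the form $a^+a^-c$ with $a^+\in\CI^+_r$, $a^-\in\CI^-$ and $c\in\CI_Hy$, where $r=0$. For any $r\geq0$, $\sigma$-conjugation by $a^+$ turns such an element into $a^-a'c$ with $a'=c\sigma(a^+)c^{-1}\in\CI^+_{r+1}$. Moreover
\[
a^-a'\in\CI\cap x^{r+1}\CI x^{-r-1}=\CI^+_{r+1}\CI^-\CI_H .
\]
So we can increase $r$ by one, and in the limit we reach $\CI^-\CI_Hy$. The diagonal blocks of an element of this set are isoclinic of distinct slopes, so its isocrystal is their direct sum. Thus $N$ meets $y$ if and only if $F$ has a matrix in $\CI_Hy\CI_H$. We may now treat the factors of $H$ separately, and so assume that $x$ has length zero and that $N$ is isoclinic of the slope $n/q$ of $x$.

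\emph{The case of one slope.} The simple affine reflections are indexed by $\BZ/h$, and $x$ shifts the indices by $nh/q$. Its orbits are the classes modulo $h/q$. The complement of $J$ cuts $\BZ/(h/q)$ into arcs of lengths $l_1,\dots,l_c$. Then $W_J=\prod_i(S_{l_i})^q$, and $x$ permutes the $q$ copies of $S_{l_i}$ cyclically.

The twisted class of $u$ is determined by the conjugacy classes of the elements $u_i\in S_{l_i}$ obtained by multiplying the $q$ components in cyclic order. If $u_i$ has $c_i$ cycles, minimality gives $\ell(u)\leq\sum(l_i-c_i)$. Our choice of $J$ gives $\ell(u)\geq\sum(l_i-1)$. So each orbit in $J$ occurs exactly once in $u$. Hence $u_i$ is a Coxeter element, and its length is the sum of the lengths of its $q$ factors. In particular $y$ has cycle type $\{(ql_i,n/q)\}$.

To say that $N$ meets $y$ is to say that there is a complete periodic lattice flag $(\Lambda_j)_{j\in\BZ}$ in $N$ with two properties. First, $F\Lambda_j=\Lambda_{j+nh/q}$ for $j\notin J$. Second, on the successive quotients of this partial flag, the flags induced by $(\Lambda_j)$ and $(F\Lambda_j)$ have the relative positions prescribed by $u$.

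A partial flag with the first property is the same as a chain together with a $\tau$-stable filtration of $\bar N$ with quotients $C_i$ of dimensions $l_i$. Use $F$ and $\epsilon$ to identify with $C_i$ the $q$ quotients in its orbit. The second property then asks for $q+1$ complete flags in $C_i$, leading from some flag $\mathcal F$ to $\tau\mathcal F$, whose successive relative positions are the factors of $u_i$. As the lengths add, they exist if and only if some $\mathcal F$ is in position $u_i$ to $\tau\mathcal F$.

All Coxeter elements of $S_{l_i}$ are related by cyclic shifts. By the argument of Lemma \ref{DLLemma}, we may therefore replace $u_i$ by any of them. For a suitable one, the flags in question are those of the form $\langle z\rangle\subset\langle z,\tau z\rangle\subset\cdots$, so one exists exactly when $C_i$ is cyclic. Proposition \ref{CyclicProp} concludes the proof.
\end{proof}

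\begin{theorem}\label{FiniteThm}
$Z$ occurs in $N$ if and only if $\CQ(Z)$ contains a cycle type which is admissible for $N$.
\end{theorem}
\begin{proof}
By Lemma \ref{DLLemma}, Theorem \ref{HeNie} and induction on the length, $N$ meets $x$ if and only if it meets some element of minimal length in its conjugacy class which can be reached from $x$. Now apply Lemma \ref{CanLemma} and Proposition \ref{MinProp}.
\end{proof}

\section{Universality of isoclinic lifts for $m\geq2$}

The field $k$ is again any perfect field. We fix $m\geq2$ and a slope $\nu=n/q$ with $0<\nu<1$.

Let $k(\theta)$ be the skew field of fractions of the twisted polynomial ring with $\theta c=\sigma(c)\theta$. Its elements can be expanded in $k((\theta))$ and in $k((\theta^{-1}))$. We write $\ord$ for the least exponent in the first expansion and $\deg$ for the greatest in the second. Both are additive on products. In this section $\tau=\theta^q$ and $\phi=\sigma^q$, so that $\tau c=\phi(c)\tau$.

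\subsection{Perturbations of rank one}
Take a basis $(e_i)$ with weights as in Subsection \ref{WeightSec}. Let $\iota$ and $o$ be indices with $w_o=w_\iota+1/q$, and let $E$ be the matrix unit which sends $e_o$ to $e_\iota$.

\begin{lemma}\label{RankOne}
Let $g_0$ be invertible of degree $\geq\nu$ with symbol $A$. Let $\Psi\in k(\theta)$ be the $(o,\iota)$ entry of $(1-A\theta)^{-1}$, and let $F=(1+E)g_0\sigma$.
\begin{enumerate}[(i)]
\item If $\Psi=0$, all slopes of $F$ are at least $\nu$. Otherwise the smallest slope is $\nu-1/(q\ord\Psi)$, where $\ord\Psi>0$.
\item Suppose that $g_0^{-1}$ has degree $\geq-\nu$. If $\Psi=0$, all slopes of $F$ are at most $\nu$. Otherwise the largest slope is $\nu-1/(q\deg\Psi)$, where $\deg\Psi<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $F_0=g_0\sigma$ and let $a_j$ be the $o$-coordinate of $F_0^je_\iota$. The symbol of $F_0^j$ is the coefficient of $\theta^j$ in $(1-A\theta)^{-1}=\sum_{j\geq0}(A\theta)^j$. So $v(a_j)=j\nu-1/q$ if $\theta^j$ occurs in $\Psi$, and $v(a_j)\geq j\nu$ otherwise. Let $l=\ord\Psi\in[1,\infty]$ and $\nu'=\nu-1/(ql)$. Then $v(a_j)\geq j\nu'$ for all $j$. If $l$ is finite, equality holds exactly for $j=l$.

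Let $x$ be a vector, and for $j\geq1$ let $c_j$ be the $o$-coordinate of $F^jx$. Then $F^jx=F_0F^{j-1}x+c_je_\iota$, whence
\[
F^jx=F_0^jx+\sum_{i=1}^jF_0^{j-i}(c_ie_\iota),\qquad c_j=(F_0^jx)_o+\sum_{i=1}^{j-1}\sigma^{j-i}(c_i)\,a_{j-i}.
\]
By induction $v(c_j)-j\nu'$ is bounded below. The same then holds for all coordinates of $F^jx$, so all slopes are at least $\nu'$.

For $x=e_\iota$ and $c_0=1$, the recursion reads $c_j=\sum_{i=0}^{j-1}\sigma^{j-i}(c_i)a_{j-i}$. If $l$ is finite, it gives $v(c_j)\geq j\nu'$ with equality whenever $l\mid j$. This proves (i).

For (ii), note that $F^{-1}$ is conjugate to $(1-E)F_0^{-1}$. Repeat the argument with $\sigma^{-1}$, $-\nu$ and the expansion $(1-A\theta)^{-1}=-\sum_{j\geq1}(A\theta)^{-j}$.
\end{proof}

\subsection{Dieudonn\'e modules associated to systems}
\begin{definition}
A \emph{system} consists of finite sets $\CA$ and $\CB$, an integer $\rho\geq1$, and the following data over $k[\tau]$: a row $\mathbf a$ indexed by $\CA$, a column $\mathbf b$ indexed by $\CB$, an element $\mathbf c$, and a $\CB\times\CA$ matrix $\Gamma$ in which all exponents of $\tau$ lie in $[2m,\rho-2m]$. We put $\Delta=1-\tau^\rho$, and for an $\CA\times\CB$ matrix $X$ over $k$ we put
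\[
\Theta(X)=\mathbf c+\mathbf aX(1-\Gamma\Delta^{-1}X)^{-1}\mathbf b .
\]
\end{definition}

\begin{construction}\label{SysCons}
Given a system, let $R$ be a multiple of $\rho$ which exceeds the degrees in $\tau$ of $\mathbf a$, $\mathbf b$ and $\mathbf c$ by at least $4m$, and put $D=1-\tau^R$. Add a new element $\alpha_*$ to $\CA$ and a new element $\beta_*$ to $\CB$, and call the elements of the enlarged sets \emph{inputs} and \emph{outputs}. For $\alpha\in\CA$ and $\beta\in\CB$ put
\[
P_{\beta_*\alpha_*}=\tau^{2m}\mathbf c\,\tau^{2m},\quad P_{\beta_*\alpha}=\tau^{2m}\mathbf a_\alpha D,\quad P_{\beta\alpha_*}=D\,\mathbf b_\beta\tau^{2m},\quad P_{\beta\alpha}=D\,\Gamma_{\beta\alpha}\Delta^{-1}D .
\]
These are polynomials in $\tau$ with exponents in $[2m,2R-2m]$. So each of their monomials can be written as $\tau^jc\,\tau^i$ with $c\in k$ and $m\leq i,j\leq R-m$. We fix one such expression for each monomial.

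\emph{The basis.} It is indexed by pairs $(\xi,j)$, where $\xi$ is an input or an output and $j\in\BZ/qR$. For $i\in\BZ/R$ let $|i|$ be its distance from $0$, and put
\[
w(\xi,qi)=\begin{cases}\min(1,|i|)&\text{if }\xi\in\CA,\\ \max(1,m-|i|)&\text{if }\xi\in\CB,\\ 1&\text{if }\xi\in\{\alpha_*,\beta_*\}.\end{cases}
\]
For $0<r<q$ let $w(\xi,qi+r)$ be the smaller of $w(\xi,qi)$ and $w(\xi,qi+q)$, plus the fractional part of $r\nu$. Then $w(\xi,j+1)-w(\xi,j)$ is congruent to $\nu$ modulo $\BZ$ and has absolute value less than one, so it is $\nu$ or $\nu-1$. All weights lie in $[0,m]$. The weight $0$ occurs exactly at the $(\alpha,0)$ with $\alpha\in\CA$. Because $m\geq2$, the weight $m$ occurs exactly at the $(\beta,0)$ with $\beta\in\CB$.

\emph{The matrix.} Let $z$ be the monomial matrix with
\[
z\,e_{(\xi,j)}=\epsilon^{\nu+w(\xi,j)-w(\xi,j+1)}e_{(\xi,j+1)} .
\]
Its exponents lie in $\{0,1\}$. Let $C$ be the matrix which, for each input $\alpha$, each output $\beta$ and each monomial $\tau^jc\,\tau^i$ of $P_{\beta\alpha}$, has the entry $[c]$ in row $(\beta,-qj)$ and column $(\alpha,qi)$, and which is zero elsewhere. These rows and columns have weight one, and $C^2=0$. Let $\iota=(\alpha_*,0)$ and $o=(\beta_*,r_0)$, where $0<r_0<q$ and $r_0n\equiv1\pmod q$. Then $w_o=w_\iota+1/q$. We put
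\[
g=(1+E)(1+C)z .
\]
This defines a Dieudonn\'e module $M_g$ of rank $qR(|\CA|+|\CB|+2)$.

For $\kappa\in K_m$ let $X(\kappa)$ be the $\CA\times\CB$ matrix of the residues of the elements $\epsilon^{-m}\kappa_{(\alpha,0),(\beta,0)}$. This is a surjective linear function on $K_m/K_{m+1}$.
\end{construction}

\begin{proposition}\label{SysProp}
For $\kappa\in K_m$ we have $\kappa g=(1+E)g_0$, where $g_0$ satisfies all hypotheses of Lemma \ref{RankOne} and
\[
\Psi=\theta^{r_0}D^{-1}\tau^{2m}\cdot\Theta(X(\kappa))\cdot\tau^{2m}D^{-1}.
\]
In particular, $M_{\kappa g}$ is isoclinic if and only if $\Theta(X(\kappa))=0$, and its slope is then $\nu$.
\end{proposition}
\begin{proof}
We have $g_0=\kappa'(1+C)z$ with $\kappa'=(1-E)\kappa(1+E)\in K_m$. This differs from $\kappa$ only in row $\iota$ and column $o$, so $X(\kappa')=X(\kappa)=:X$. By the properties of the weights, $\kappa'$ and its inverse have degree $\geq0$. The symbol of $\kappa'$ is $1+X$, with $X$ placed in the rows $(\alpha,0)$ and the columns $(\beta,0)$. Hence $g_0^{\pm1}$ has degree $\geq\pm\nu$. If $\Pi$ denotes the shift $(\xi,j)\mapsto(\xi,j+1)$ and $\bar C$ the reduction of $C$, the symbol of $g_0$ is
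\[
A=(1+X)(1+\bar C)\Pi=(1+X+\bar C)\Pi .
\]

So $\Psi$ is a sum over walks from $\iota$ to $o$. Each step applies $\Pi$, contributes a factor $\theta$, and may be followed by one jump along an entry of $X$ or $\bar C$. Later factors stand on the left.

A walk can leave the cycle of an input only through $\bar C$, which takes it to the cycle of an output. It can leave the latter only through $X$, from some $(\beta,0)$ to some $(\alpha,0)$. Additional turns around a cycle contribute $D^{-1}$. Thus, for any input $\alpha$ and output $\beta$, the walks from $(\alpha,0)$ to $(\beta,0)$ with a single jump contribute $\tilde P_{\beta\alpha}=D^{-1}P_{\beta\alpha}D^{-1}$. Summing over the number of jumps through $X$ gives
\[
\Psi=\theta^{r_0}\Bigl(\tilde P_{\beta_*\alpha_*}+\sum_{r\geq0}\tilde P_{\beta_*\CA}\,X\,(\tilde P_{\CB\CA}X)^r\,\tilde P_{\CB\alpha_*}\Bigr).
\]
Substituting the definition of $P$ yields the formula. The last assertion follows from Lemma \ref{RankOne}.
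\end{proof}

\subsection{Systems associated to polynomial equations}
\begin{construction}\label{EqCons}
Let $Y$ be an affine $k$-scheme of finite type. By introducing variables for intermediate results, we may assume that it is defined by affine-linear equations and equations $y_iy_j=y_l$. For each of the latter we add two new variables $y'$ and $y''$. Number all variables $y_1,\dots,y_{r-1}$ and put $y_0=1$. For $0\leq i<r$ put
\[
d_i=(i+1)r^2,\qquad n_i=i+ri+d_i,\qquad B=3r^3,\qquad\ell_0=2B+2m .
\]
The $n_i$ are distinct and less than $B$. Replace each equation $y_iy_j=y_l$ by
\[
y'=y'',\qquad\phi^{\ell_0}(y')=y_j,\qquad y_i\,\phi^{\ell_0}(y'')=y_l .
\]
This does not change the perfection of $Y$.

Each new variable $y_j$ appears under $\phi^{\ell_0}$ in exactly one equation, and we give that equation the label $\ell_0+n_j$. We give the affine-linear equations the labels $\ell_0+B,\ell_0+B+1,\dots$. Since $y_0=1$, the equation with label $\ell$ can be written as
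\[
f_\ell(y):=\sum_{0\leq i,j<r}c^\ell_{ij}\;y_i\,\phi^{\ell-n_j}(y_j)=0\qquad\text{with }c^\ell_{ij}\in k.
\]

Let $\rho$ be a multiple of $r^2$ which exceeds $\ell_0$ and all labels by at least $B+2m$. Let $\CA=\{0,\dots,r-1\}\times\{1,2\}$ and $\CB=\{0,\dots,r-1\}\times\{1,2,3\}$. Put
\begin{gather*}
\mathbf a_{i1}=\tau^i,\qquad\mathbf a_{i2}=\Delta\tau^{i+d_i},\qquad\mathbf c=\Delta\tau^{d_0+3\rho},\\
\mathbf b_{01}=1+\tau^{3\rho},\qquad\mathbf b_{j1}=\tau^{rj}\ \ (j>0),\qquad\mathbf b_{j2}=\tau^{rj+d_j},\qquad\mathbf b_{j3}=\tau^{rj+d_j+\rho},\\
\Gamma_{i1,j1}=\sum_\ell\tau^{-i-d_i}\,c^\ell_{ij}\,\tau^{\ell-rj-d_j},
\end{gather*}
and let the other entries of $\Gamma$ be zero. Since $i+rj+d_i+d_j<B$, the exponents of $\Gamma$ lie in $[B+2m,\rho-B-2m]$. So these data form a system.
\end{construction}

\begin{proposition}\label{EqProp}
For this system there is a closed embedding of the perfection of $Y$ into the perfection of the space of $\CA\times\CB$ matrices, whose image over every perfect extension of $k$ is the set of $X$ with $\Theta(X)=0$.
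\end{proposition}
\begin{proof}
We solve $\Theta(X)=0$ in $k[[\tau]]$. Modulo $\tau^{r^2}$ we have $\Theta(X)\equiv\sum_{i,j}\tau^iX_{i1,j1}\tau^{rj}$, and the exponents $i+rj$ are distinct and less than $r^2$. So all $X_{i1,j1}$ must vanish. Assume that they do. Then $\Gamma\Delta^{-1}X\Gamma=0$, and
\[
\Theta(X)=(\mathbf c+\mathbf aX\mathbf b)+(\mathbf aX)\,\Gamma\Delta^{-1}(X\mathbf b).
\]
Modulo $\rho$, the exponents of the first summand lie in $[0,B)$ and those of the second in $[B,\rho)$. Hence the two summands must vanish separately.

Consider the first summand modulo $\tau^{3\rho}$. The entries $X_{ia,jb}$ with given $(i,j)$ contribute to exponents congruent to $i+rj$ modulo $r^2$, so different pairs $(i,j)$ do not interact. After subtracting $i+rj$, the exponents to which $X_{ia,jb}$ contributes are the following:
\[
\begin{array}{c|ccc}
&b=1&b=2&b=3\\\hline
a=1&0&d_j&d_j+\rho\\
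a=2&d_i,\ \ d_i+\rho&\quad d_i+d_j,\ \ d_i+d_j+\rho\quad&d_i+d_j+\rho,\ \ d_i+d_j+2\rho
\end{array}
\]
The exponents $d_i+d_j$ and $d_i+d_j+2\rho$ give $X_{i2,j2}=X_{i2,j3}=0$. For $i\neq j$ we have $d_i\neq d_j$, and the remaining entries vanish too. For $i=j$ the solutions are
\begin{equation}\label{XEq}
X_{i1,i2}=x_i,\qquad X_{i1,i3}=-\phi^\rho(x_i),\qquad X_{i2,i1}=-\phi^{-d_i}(x_i)
\end{equation}
with arbitrary $x_i$. For such $X$ we have
\[
(\mathbf aX)_{i1}=-\Delta\tau^ix_i\tau^{d_i},\qquad(X\mathbf b)_{j1}=\Delta x_j\tau^{rj+d_j}.
\]
The whole first summand is now $\mathbf c+(\mathbf aX)_{01}\tau^{3\rho}=\Delta(1-x_0)\tau^{d_0+3\rho}$. It vanishes exactly when $x_0=1$. With $y_i=\phi^i(x_i)$, the second summand is
\[
-\Delta\sum_{i,j,\ell}y_i\,c^\ell_{ij}\,\tau^{\ell-rj-d_j}x_j\tau^{rj+d_j}=-\Delta\sum_\ell f_\ell(y)\,\tau^\ell .
\]
So $\Theta(X)=0$ if and only if $X$ is given by \eqref{XEq}, with all other entries zero, where $y_0=1$ and all $f_\ell(y)$ vanish. The map $y\mapsto X$ is a closed embedding of perfect schemes.
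\end{proof}

\subsection{The universality theorem}
\begin{theorem}\label{UnivThm}
Let $m\geq2$ and let $0<\nu<1$ be rational.
\begin{enumerate}[(i)]
\item Let $Y$ be an affine $k$-scheme of finite type. There are a Dieudonn\'e module $M_g$, a linear surjection $X$ from $K_m/K_{m+1}$ onto an affine space, and a closed embedding of the perfection of $Y$ into the perfection of that space, such that over every perfect extension of $k$ and for all $\kappa\in K_m$,
\[
M_{\kappa g}\text{ is isoclinic of slope }\nu\iff X(\kappa)\in Y .
\]
In particular, $M_g/\epsilon^mM_g$ has an isoclinic lift over such a field if and only if $Y$ has a point over it. The rank of $M_g$ is bounded by a polynomial in $m$, $q$ and the size of the equations of $Y$.
\item For every $r\geq2$ there is an $m$-truncated Dieudonn\'e module for which the set of Newton polygons of its lifts has at least $r$ minimal elements.
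\end{enumerate}
\end{theorem}
\begin{proof}
$(i)$: Combine Propositions \ref{SysProp} and \ref{EqProp} with Lemma \ref{LiftLemma}. If Construction \ref{EqCons} involves $r$ variables and $r'$ equations, then $\rho$ and $R$ can be chosen of size $O(r^3+r'+m)$, and the rank is $qR(5r+2)$.

$(ii)$: Take the system with $|\CA|=1$, $\mathbf a=\mathbf c=1$, $\Gamma=0$ and $\mathbf b=(\tau^j-\tau^{j+1})_{0\leq j\leq r-2}$. Then $\Theta(X)$ runs through all polynomials $\sum_{j=0}^{r-1}c_j\tau^j$ with $\sum c_j=1$. By Lemma \ref{RankOne} and Proposition \ref{SysProp}, the smallest slope of a lift is a strictly increasing function of $\ord\Theta$, and the largest slope is a strictly increasing function of $\deg\Theta$.

For $0\leq j<r$ let $\CP_j$ be the polygon of a lift with $\Theta=\tau^j$. A lift with polygon $\CP\preceq\CP_j$ has $\ord\Theta\geq\ord\tau^j$ and $\deg\Theta\leq\deg\tau^j$. So it has $\Theta=\tau^j$, and $\CP$ has the same smallest slope as $\CP_j$. Choosing a minimal $\CP\preceq\CP_j$ for each $j$ therefore gives $r$ distinct minimal elements.
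\end{proof}

\begin{remark}
For $k=\BF_p$ and fixed $p$, $m$ and $\nu$, the module $M_g/\epsilon^mM_g$ is computed from the equations of $Y$ in polynomial time. Deciding whether an $m$-truncated Dieudonn\'e module has an isoclinic lift over $\bar\BF_p$ is therefore at least as hard as deciding whether polynomial equations have a solution over $\bar\BF_p$. In particular it is NP-hard.
\end{remark}

\begin{remark}
The same phenomenon occurs with a principal polarization. Take $\nu=1/4$ and $g$ as in Theorem \ref{UnivThm}(i). Consider $\tilde g=\diag(g,\epsilon\,{}^tg^{-1})\in\mathrm{GSp}_{2h}(L)$, and give the dual basis the weights $m-w$. The second block has degree $\geq1-\nu-1/q>\nu$, so its symbol in degree $\nu$ is zero. For symplectic $\kappa\equiv1\pmod{\epsilon^m}$, the function $\Psi$ of $\kappa\tilde g$ is therefore that of Proposition \ref{SysProp}, formed with the upper left block $\kappa_1$ of $\kappa$. By Lemma \ref{RankOne}(i) and symmetry, all slopes of $\kappa\tilde g$ lie in $[1/4,3/4]$ if and only if $X(\kappa_1)\in Y$.
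\end{remark}

\begin{thebibliography}{GHKR}
\bibitem[BKM]{BKM} J. Bergstr\"om, V. Karemaker, S. Marseglia, \emph{Abelian varieties over finite fields with commutative endomorphism algebra: theory and algorithms}, preprint (2024).
\bibitem[CV]{CV} M. Chen, E. Viehmann, \emph{Affine Deligne-Lusztig varieties and the action of $J$}, J. Algebraic Geom. 27 (2018).
\bibitem[dJO]{dJO} A. J. de Jong, F. Oort, \emph{Purity of the stratification by Newton polygons}, J. Amer. Math. Soc. 13 (2000).
\bibitem[DL]{DL} P. Deligne, G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976).
\bibitem[Fu]{Fu} M. Fu, \emph{Pole placement via static output feedback is NP-hard}, IEEE Trans. Automat. Control 49 (2004).
\bibitem[GHKR]{GHKR} U. G\"ortz, T. Haines, R. Kottwitz, D. Reuman, \emph{Affine Deligne-Lusztig varieties in affine flag varieties}, Compos. Math. 146 (2010).
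\bibitem[GHN]{GHN} U. G\"ortz, X. He, S. Nie, \emph{$P$-alcoves and nonemptiness of affine Deligne-Lusztig varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015).
\bibitem[He1]{He} X. He, \emph{Geometric and homological properties of affine Deligne-Lusztig varieties}, Ann. of Math. 179 (2014).
\bibitem[He2]{He2} X. He, \emph{On affine Lusztig varieties}, preprint (2023).
\bibitem[HN]{HN} X. He, S. Nie, \emph{Minimal length elements of extended affine Weyl groups}, Compos. Math. 150 (2014).
\bibitem[Kot]{Kot} R. Kottwitz, \emph{Isocrystals with additional structure}, Compositio Math. 56 (1985).
\bibitem[LNV]{LNV} E. Lau, M.-H. Nicole, A. Vasiu, \emph{Stratifications of Newton polygon strata and Traverso's conjectures for $p$-divisible groups}, Ann. of Math. 178 (2013).
\bibitem[Moo]{Moo} B. Moonen, \emph{Group schemes with additional structures and Weyl group cosets}, in: Moduli of abelian varieties, Progr. Math. 195, Birkh\"auser (2001).
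\bibitem[Mul]{Mul} J. Muller, \emph{Ekedahl-Oort strata meeting the supersingular locus}, arXiv:2609.15024.
\bibitem[Nie]{Nie} S. Nie, \emph{Semi-modules and irreducible components of affine Deligne-Lusztig varieties}, arXiv:1802.04579.
\bibitem[Ryb]{Ryb} S. Rybakov, \emph{Finite group subschemes of abelian varieties over finite fields}, Finite Fields Appl. 29 (2014).
\bibitem[Vak]{Vak} R. Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006).
\bibitem[Vas]{Vas} A. Vasiu, \emph{Crystalline boundedness principle}, Ann. Sci. \'Ec. Norm. Sup\'er. 39 (2006).
\bibitem[Vie1]{Vie1} E. Viehmann, \emph{Truncations of level $1$ of elements in the loop group of a reductive group}, Ann. of Math. 179 (2014).
\bibitem[Vie2]{Vie2} E. Viehmann, \emph{Minimal Newton strata in Iwahori double cosets}, arXiv:1903.02038.
\bibitem[Zie]{Zie} P. Ziegler, \emph{$p$-kernels occurring in an isogeny class of $p$-divisible groups}, arXiv:1508.03258.
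\end{thebibliography}

\end{document}
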